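\documentclass[final,1p,times]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\R}{{\mathbb R}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}

\title{A note on the sharp delay-independent bounds for Mackey-Glass type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
For the equation $x'(t)=-x(t)+g(x(t-\tau))$ with an arbitrary continuous decreasing $g$, we determine the smallest interval containing the global attractor for all delays. It is either a point or is bounded by a 2-cycle of $g$. When the 2-cycles are hyperbolic, this cycle is the outermost one carrying a monotone transition layer. This solves a problem of R\"ost and Wu and gives a necessary and sufficient condition for delay-independent global stability. An explicit test shows that an attracting 2-cycle can remain invisible for every delay. Hence a conjecture of Liz and R\"ost is false, and a question of Angeli and Sontag has a negative answer. For unimodal $g$ with negative Schwarzian, we also find the sharp interval in the remaining range of parameters.
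\end{abstract}

\end{frontmatter}

\section{Introduction and main results}

Our subject is the size of the global attractor of the Mackey-Glass type equation
\begin{equation}\label{eq}
x'(t)=-x(t)+g(x(t-\tau)),\qquad \tau>0,
\end{equation}
where $g$ is a continuous self-map of a compact interval $I$. Solutions starting in $I$ stay there, and the global attractor in $C([-\tau,0],I)$ consists of the segments of the \emph{entire solutions} $x:\R\to I$. Let $J(\tau)=[m(\tau),M(\tau)]$ be the smallest interval containing the values of all entire solutions. It contains the upper and lower limits of every solution. We are interested in
$$
J_*:=\mbox{the smallest closed interval containing $J(\tau)$ for all $\tau>0$.}
$$
In population models, $J_*$ is the best bound for the eventual fluctuations that can be given without knowing the maturation time. There $g$ is usually unimodal:
\begin{description}
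\item[{\rm\bf(U)}] $g\in C^1(\R_+,\R_+)$, $g(0)=0$, $g'(0)>1$, and there is $\theta>0$ such that $g'>0$ on $[0,\theta)$, $g'<0$ on $(\theta,\infty)$ and $g''<0$ on $[0,\theta]$. The positive fixed point $\kappa$ of $g$ exceeds $\theta$.
\end{description}
In this case we take $I=[g^2(\theta),g(\theta)]$, where $g^2=g\circ g$. This interval is invariant and attracts all positive solutions \cite{IS,RW}. Two further conditions are standard:
\begin{description}
\item[{\rm\bf(L)}] $g^2(\theta)>\theta$.
\item[{\rm\bf(S)}] $g\in C^3$ and $Sg:=g'''/g'-\frac32(g''/g')^2<0$ wherever $g'\ne0$.
\end{description}
R\"ost and Wu \cite{RW} asked for the sharpest delay-independent interval under {\bf(U)} and {\bf(L)}. The following answer was obtained by Liz and R\"ost, using \cite{IS} for the upper bound and the square waves of Mallet-Paret and Nussbaum (see \cite{MPN}) for the lower one.

\begin{proposition}\label{known}\cite{LR}
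Assume {\rm\bf(U)} and {\rm\bf(L)}, and let $\bar\alpha$, $\bar\beta$ be the least and the greatest fixed points of $g^2$ in $I$. Then $J_*\subset[\bar\alpha,\bar\beta]$. If {\rm\bf(S)} also holds, then $g$ has at most one 2-cycle and $J_*=[\bar\alpha,\bar\beta]$.
\end{proposition}

This dichotomy was developed in \cite{LR2}, and Franco {\it et al.} \cite{FGLP} extended it to certain nonlinearities whose Schwarzian changes sign. As far as we know, the problem has remained open for maps with several 2-cycles. Liz and R\"ost conjectured \cite[remark after Proposition 5]{LR} that {\bf(S)} can be dropped: if {\bf(U)} and {\bf(L)} hold and $g'(\kappa)<-1$, then for each $\xi>0$ the interval $[\bar\alpha+\xi,\bar\beta-\xi]$ should fail to be attracting for large $\tau$.

A related question comes from control theory. For decreasing $g$, the absence of 2-cycles is the small-gain condition, which guarantees global stability for every delay. Angeli and Sontag \cite[Section 6]{AS} asked whether its failure forces periodic orbits for large delays, and illustrated the question with scalar equations.

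We treat both problems under the following hypothesis, which is implied by {\bf(U)} and {\bf(L)}:
\begin{description}
\item[{\rm\bf(M)}] $g:I\to I$ is continuous and strictly decreasing. Its fixed point is denoted by $\kappa$.
\end{description}
The answer involves the delay-free operator
$$
(Tu)(t)=\int_{-\infty}^te^{s-t}g(u(s))\,ds,\qquad u:\R\to I\ \mbox{ measurable}.
$$

\begin{definition}
Let $J=[\alpha,\beta]\subset I$, $\alpha<\beta$. We call $J$ \emph{covered} if $J\subset g(J)$, and \emph{strictly covered} if $g(\beta)<\alpha$ and $g(\alpha)>\beta$. Let $P_J$ be the nearest point projection of $\R$ onto $J$, and set $T_Ju=P_J\circ Tu$. A covered interval $J$ \emph{carries a layer} if there are $c\in\R$ and a non-decreasing function $y$ with
$$
T_J^2y=y(\cdot-c),\qquad y(-\infty)=\alpha,\quad y(+\infty)=\beta.
$$
A 2-cycle $\{a,b\}$, $a<b$, carries a layer if $[a,b]$ does.
\end{definition}

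For a 2-cycle the projection is inactive. Then $y$ and $z=Ty$ form a monotone heteroclinic solution of the transition layer equations \cite{MPN,CLM}
$$
z'(t)=-z(t)+g(y(t)),\qquad y'(t)=-y(t)+g(z(t+c)).
$$
Lemma \ref{step} below gives a monotone iteration for finding layers. Our main result is the following.

\begin{thm}\label{main}
Assume {\rm\bf(M)}. Then:

a) $J(\tau)\to J_*$ as $\tau\to\infty$. Either $J_*=\{\kappa\}$, or the endpoints of $J_*$ form a 2-cycle which carries a layer.

b) $J_*$ is the smallest closed interval containing $\kappa$ and all strictly covered intervals which carry a layer.

c) Suppose that $g\in C^1(I)$ and that $g'(a)g'(b)\ne1$ for each 2-cycle $\{a,b\}$. Then $J_*$ is bounded by the outermost 2-cycle carrying a layer, and $J_*=\{\kappa\}$ if there is no such cycle.

d) Let $J_*=[a,b]$, $a<b$, and $\eta>0$. There is $R>0$ such that, for all large $\tau$, equation (\ref{eq}) has a square-wave solution with values in $[a,b]$. Namely, there are $s_0<s_1<\dots$ with $\tau<s_{k+1}-s_k<\tau+R$ such that, on $[s_k+R,s_{k+1}]$, we have $x>b-\eta$ for even $k$ and $x<a+\eta$ for odd $k$.
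\end{thm}

\begin{corollary}\label{cor}
Under {\rm\bf(M)}, the following are equivalent: (i) $\kappa$ fails to be globally asymptotically stable for some $\tau$; (ii) it fails to be so for all large $\tau$; (iii) some strictly covered interval carries a layer. If $g\in C^1(I)$ and $g'<0$, they are also equivalent to: (iv) equation (\ref{eq}) has a non-constant periodic solution for all large $\tau$.
\end{corollary}

The layer condition is a real restriction, even for hyperbolic attracting cycles:

\begin{thm}\label{counter}
There are $C^\infty$ functions $g$ satisfying {\rm\bf(U)} and {\rm\bf(L)}, with $\kappa=7$, $\bar\alpha=3$, $\bar\beta=11$ and $g'(3)g'(11)=1/4$, such that:

a) for one of them, $g'(\kappa)=-2$ and $J_*\subset[6,8]$;

b) for another, $\kappa$ is globally asymptotically stable for every $\tau>0$.
\end{thm}

Part a) disproves the Liz-R\"ost conjecture. Part b) answers the Angeli-Sontag question in the negative. The mechanism is that the jump from $3$ to $11$ splits into pieces travelling at different speeds, and these consume the plateaus of a square wave however long they are. The closest earlier work known to us is \cite{MPN93}, where it is shown, for a class of step functions, that the dynamics of $g$ need not mirror that of (\ref{eq}) for large $\tau$; see also \cite{IS}.

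Our last result goes beyond {\bf(L)}.

\begin{thm}\label{beyond}
Assume {\rm\bf(U)}, {\rm\bf(S)}, $g'(\kappa)<-1$ and $g^2(\theta)\le\theta$. Then $J_*=[g^2(\theta),g(\theta)]$, and $J(\tau)\to J_*$ as $\tau\to\infty$.
\end{thm}

Under {\bf(U)} and {\bf(S)} it is known that $J_*=\{\kappa\}$ if $|g'(\kappa)|\le1$, see \cite{LR,LR2}. So Proposition \ref{known} and Theorem \ref{beyond} together determine $J_*$ for this whole class. For example, for Nicholson's function $g(x)=pxe^{-x}$ we get $J_*=[p^2e^{-1-p/e},p/e]$ whenever $p>e^2$ and $(p/e)^2\le e^{p/e-1}$, that is, for $p\ge9.54\dots$

The proof of Theorem \ref{main} borrows two tools from the theory of reaction-diffusion fronts. One is the comparison of steepness with the evolution of a step function, which goes back to Kolmogorov, Petrovskii and Piskunov and was developed for multistable problems in \cite{DGM}. The other is the barrier and squeezing technique of \cite{FM,Chen}. We prove the versions that we need.

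\section{Proof of Theorem \ref{main}}

We assume {\bf(M)} in this section. Let $\ell$ be the length of $I$ and put $(K\varphi)(t)=\int_{-\infty}^te^{s-t}\varphi(s)ds$, so that $Tu=K(g\circ u)$. The entire solutions of (\ref{eq}) are exactly the solutions $x:\R\to I$ of
\begin{equation}\label{fix}
x(\cdot+\tau)=Tx.
\end{equation}
The operator $T$ reverses order and commutes with translations. Each $Tu$ is $\ell$-Lipschitz, $T$ turns pointwise convergence into locally uniform convergence, and $(Tu)(\pm\infty)=g(u(\pm\infty))$ when these limits of $u$ exist. Moreover,
\begin{equation}\label{der}
(Tu)'(t)=g(u(t))-(Tu)(t)=\int_{-\infty}^te^{s-t}\,[g(u(t))-g(u(s))]\,ds\quad\mbox{a.e.}
\end{equation}
Thus, if $u$ is monotone, then $Tu$ is monotone in the opposite direction, and strictly so from the moment at which $u$ leaves $u(-\infty)$.

A covered interval $J$ has $\kappa$ in its interior. If $u$ runs monotonically from one end of $J$ to the other, then $T_Ju$ runs the opposite way, and it is strictly monotone while it is inside $J$.

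\begin{lemma}\label{apriori}
(i) If $J(\tau)\ne\{\kappa\}$, then $J(\tau)$ is strictly covered.

(ii) Let $x$ be a non-constant entire solution. Then $\inf x<\kappa<\sup x$, and for each $\xi\in(\inf x,\sup x)$ there are $t_1<t_2$ with $x(t_1)<\xi<x(t_2)$.
\end{lemma}
\begin{proof}
(i) Write $J(\tau)=[m,M]$. By compactness, some entire solution has $x(\tau)=M$. Then $M=(Tx)(0)\le g(m)$. Equality requires $x=m$ on $(-\infty,0]$, which gives $m=g(m)=M=\kappa$. In the same way, $m>g(M)$ unless $J(\tau)=\{\kappa\}$.

(ii) The first claim follows from $\sup x\le g(\inf x)$ and $\inf x\ge g(\sup x)$. Suppose that the second fails, and choose $t',t''$ with $x(t')>\xi>x(t'')$. Then $x\ge\xi$ on $(-\infty,t']$, so (\ref{fix}) gives $\xi<x(t')\le g(\xi)$. Also $x\le\xi$ on $[t'',\infty)$, so $\xi\ge\liminf_{t\to+\infty}x(t)\ge g(\xi)$, a contradiction. \hfill$\square$
\end{proof}

Let $v$ be defined on $\R$ and $u$ on an interval $W$. We write $u\succ_+v$ on $W$ if no difference $u-v(\cdot+\sigma)$, $\sigma\in\R$, is positive at a point of $W$ and negative at a later one. We write $u\succ_-v$ if no such difference is negative at a point and positive at a later one. Unless stated otherwise, $W=\R$. Both relations are preserved by pointwise limits.

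\begin{lemma}\label{steep}
If $u\succ_\pm v$, then $T_Ju\succ_\mp T_Jv$.
\end{lemma}
\begin{proof}
Let $u\succ_+v$, and replace $v$ by any of its translates. The function $d=g(u)-g(v)$ never passes from negative to positive values. If $(Kd)(t_1)<0$, then $d(s)<0$ for some $s<t_1$. Hence $d\le0$ on $[t_1,\infty)$, and $Kd<0$ there. Since $Kd=Tu-Tv$ and $P_J$ is non-decreasing, $T_Ju\succ_-T_Jv$. The other case is symmetric. \hfill$\square$
\end{proof}

The next lemma produces layers and provides the upper bounds.

\begin{lemma}\label{step}
Let $J=[\alpha,\beta]$ be covered, and let $H=\alpha$ on $(-\infty,0)$ and $H=\beta$ on $[0,\infty)$. For $n\ge1$, let $h_n$ be the translate of $T_J^{2n}H$ with $h_n(0)=\kappa$. Then $h_n$ converges locally uniformly to a non-decreasing function $h$, and:

(i) every entire solution with values in $J$, for any $\tau$, takes its values in $[h(-\infty),h(+\infty)]$;

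(ii) if $h(-\infty)<\kappa<h(+\infty)$, then $T_J^2h=h(\cdot-c)$ for some $c$. In particular, $h(\pm\infty)$ are then fixed points of $(P_J\circ g)^2$.
\end{lemma}
\begin{proof}
Clearly $H\succ_+u$ for every $u:\R\to J$. By Lemma \ref{steep},
\begin{equation}\label{hs}
h_n\succ_+T_J^{2n}u\quad\mbox{for all }u:\R\to J.
\end{equation}
Taking $u=T_J^2H$, we get $h_n\succ_+h_{n+1}$. For $\sigma>0$ we have $h_{n+1}(-\sigma)<h_n(0)<h_{n+1}(\sigma)$. Therefore $h_n\ge h_{n+1}(\cdot-\sigma)$ on $\R_+$ and $h_n\le h_{n+1}(\cdot+\sigma)$ on $\R_-$. Letting $\sigma\to0$, we see that $|h_n(t)-\kappa|$ is non-increasing in $n$. As the $h_n$ are $\ell$-Lipschitz, they converge locally uniformly.

(i) Let $x:\R\to J$ be a non-constant entire solution. Then $T_J^{2n}x=x(\cdot+2n\tau)$, so (\ref{hs}) yields $h\succ_+x$. Using far translates of $h$, we see that $x(t_1)<h(\pm\infty)<x(t_2)$ is impossible for $t_1<t_2$. By Lemma \ref{apriori}(ii), neither $h(-\infty)$ nor $h(+\infty)$ belongs to $(\inf x,\sup x)$. This interval contains $\kappa$, and $h(-\infty)\le\kappa\le h(+\infty)$. The claim follows.

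(ii) We have $T_J^2h_n=h_{n+1}(\cdot-c_n)$ for some $c_n$. The left side converges to $T_J^2h$, whose limits at $\pm\infty$ lie strictly on opposite sides of $\kappa$. Hence $\{c_n\}$ is bounded, and we pass to the limit along a subsequence. \hfill$\square$
\end{proof}

\begin{corollary}\label{carry}
Each of the intervals $J(\tau)$ and $J_*$ either equals $\{\kappa\}$ or carries a layer.
\end{corollary}
\begin{proof}
Let $J\ne\{\kappa\}$ be one of them. It is covered by Lemma \ref{apriori}(i). By Lemma \ref{step}(i), $[h(-\infty),h(+\infty)]=J$, and so $h$ is a layer by Lemma \ref{step}(ii). \hfill$\square$
\end{proof}

The converse is the key step. We show that a layer on a strictly covered interval sustains a square wave forever, for every large delay.

\begin{lemma}\label{persist}
Let $J=[\alpha,\beta]$ be strictly covered and carry a layer. There are $\rho\ge r>0$ with the following property. If $\tau\ge3\rho$ and $x$ is the solution with $x\equiv g(\alpha)$ on $[0,\tau]$, then there are $0=s_0<s_1<\dots$ such that $\tau<s_{k+1}-s_k<\tau+2\rho$ and
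$$
\begin{array}{lll}
x\ge\beta\ \mbox{ on }[s_k+r,s_{k+1}],&\quad x(s_k+\tau)\ge g(\alpha),&\quad\mbox{for even }k,\\
x\le\alpha\ \mbox{ on }[s_k+r,s_{k+1}],&\quad x(s_k+\tau)\le g(\beta),&\quad\mbox{for odd }k.
\end{array}
$$
In particular, $J(\tau)\supset g(J)$ for all $\tau\ge3\rho$.
\end{lemma}
\begin{proof}
Let $w^+$ be the layer and $w^-=T_Jw^+$. Then $T_Jw^-$ is a translate of $w^+$. Since $J$ is strictly covered, the projection cuts off both tails. So there is $r>0$ such that each of $w^\pm$ passes from one end of $J$ to the other within an interval of length $r$. Choose $\delta>0$ and $\rho\ge r$ with
$$
g(\beta)\le\alpha-2\delta,\quad g(\alpha)\ge\beta+2\delta,\quad
\ell e^{-\rho}\le\min\{\delta,\ g(\beta)-g(\beta+\delta),\ g(\alpha-\delta)-g(\alpha)\}.
$$
Put $\tilde x(t)=x(t+\tau)$, so that $\tilde x'=-\tilde x+g(x)$ for $t>0$. If $x\ge\xi\in I$ on $[t_1,t_2]$, then
\begin{equation}\label{relax}
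\tilde x(t)-g(\xi)\le(\tilde x(t_1)-g(\xi))e^{t_1-t}\le\ell e^{t_1-t},\qquad t\in[t_1,t_2].
\end{equation}
Call $s\ge0$ an \emph{upward switch} if
\begin{itemize}
\item[(A)] $x(s+\tau)\ge g(\alpha)$;
\item[(B)] $x\ge\beta$ on $[s+r,s+\tau]$, and $x\ge\beta+\delta$ on $[s+2\rho,s+\tau]$;
\item[(C)] $x\succ_+w^+$ on $[s,s+\tau]$.
\end{itemize}
A \emph{downward switch} is defined symmetrically, by $x(s+\tau)\le g(\beta)$, by $x\le\alpha$ and $x\le\alpha-\delta$ on the same two intervals, and by $x\succ_-w^-$ on $[s,s+\tau]$. Clearly $0$ is an upward switch. By symmetry, it suffices to show that an upward switch $s$ is followed by a downward switch $s'\in(s+\tau,s+\tau+2\rho)$ with $x\ge\beta$ on $[s+r,s']$.

\emph{Step 1: $\tilde x\succ_-w^-$ on $[s,s+\tau]$.} Let $w$ be any translate of $w^+$, and set $V=Tw$ and $D=\tilde x-V$. Since $V\le g(\alpha)$, condition (A) gives $D(s)\ge0$. Next, $(e^tD)'=e^t(g(x)-g(w))$, and by (C) this function never passes from negative to positive values on $[s,s+\tau]$. So if $D(t_1)<0$, then the derivative is negative somewhere in $(s,t_1)$ and non-positive afterwards. Thus
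\begin{equation}\label{VV}
\tilde x(t_1)<V(t_1)\ \Longrightarrow\ \tilde x<V\ \mbox{ on }[t_1,s+\tau],
\end{equation}
for every translate $V$ of $Tw^+$ and every $t_1\in[s,s+\tau]$.

Now let $v=P_JV$, which is an arbitrary translate of $w^-$, and suppose that $\tilde x(t_1)<v(t_1)$. The range of $V$ contains $J$, so $V$ has a translate $V_1$ with $V_1(t_1)=v(t_1)$. We take $V_1=V$ if $V(t_1)\in J$. We claim that $V_1\le v$ on $[t_1,\infty)$. If $V(t_1)\ge\alpha$, then $V_1\le\min\{V,\beta\}\le v$ there. If $V(t_1)<\alpha$, then $V_1\le\alpha\le v$ there. Applying (\ref{VV}) to $V_1$, we get $\tilde x<v$ on $[t_1,s+\tau]$.

\emph{Step 2: the next switch.} By (B) and (\ref{relax}), $\tilde x\le\alpha-\delta$ on $[s+2\rho,s+\tau]$, while $\tilde x(s)>\beta$. Hence $t_*=\inf\{t>s:\tilde x(t)<\beta\}$ lies in $(s,s+2\rho)$. Put $s'=t_*+\tau$. Then $x\ge\beta$ on $[s+r,s']$, and (\ref{relax}) gives
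\begin{equation}\label{deep}
x\le\alpha-\delta\quad\mbox{on }[s+\tau+2\rho,s'+\tau]\supset[s'+2\rho,s'+\tau].
\end{equation}
Take $t_1>t_*$ close to $t_*$ with $\tilde x(t_1)<\beta$. Apply Step 1 to a translate of $w^-$ which equals $\beta$ up to $t_1$ and $\alpha$ from $t_1+r$ on, and let $t_1\to t_*$. This gives $x\le\alpha$ on $[s'+r,s+2\tau]$. Together with (\ref{deep}), it proves the downward version of (B).

By Step 1, $x\succ_-w^-$ on $[s',s+2\tau]$. On $[s'+r,s'+\tau]$ we have $x\le\alpha$, so there $x$ does not exceed any translate of $w^-$. Since $s'+r\le s+2\tau$, the relation $x\succ_-w^-$ holds on all of $[s',s'+\tau]$. This is the downward version of (C).

Finally, $x\ge\beta+\delta$ on $[s+2\rho,s+\tau]$, and this interval has length at least $\rho$. So $\tilde x(s+\tau)\le g(\beta)$ by (\ref{relax}). Since $x\ge\beta$ on $[s+\tau,s']$, the first inequality in (\ref{relax}) gives $\tilde x(s')\le g(\beta)$. This is the downward version of (A). \hfill$\square$
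\end{proof}

The two remaining lemmas are needed only for part c). In both, $g\in C^1(I)$ and $\{a,b\}$, $a<b$, is a 2-cycle. The operator $T$ then preserves the set of functions with values in $[a,b]$.

\begin{lemma}\label{repel}
If $g'(a)g'(b)>1$, then $\{a,b\}$ does not carry a layer.
\end{lemma}
\begin{proof}
There are $\eta>0$ and $\lambda_1,\lambda_2>0$ with $\lambda=\lambda_1\lambda_2>1$ such that $b-g(\xi)\ge\lambda_1(\xi-a)$ on $[a,a+\eta]$ and $g(\xi)-a\ge\lambda_2(b-\xi)$ on $[g(a+\eta),b]$. Hence
$$
T^2u-a\ge\lambda K^2(u-a)\quad\mbox{whenever } a\le u\le a+\eta.
$$
Suppose that $y$ is a layer, and choose $t_0$ with $a<y(t_0)\le a+\eta$. The function $Ty$ decreases to $a$ and is everywhere greater than $a$. Let $z$ be a translate of it with $z(t_0)\le a+\eta$, and put $u=\min\{y,z\}$. Then $a\le u\le a+\eta$ and $u(t_0)>a$. Since $T^2$ preserves order and shifts both $y$ and $z$ by $c$, we have $T^{2n}u\le u(\cdot-nc)\le a+\eta$. Consequently $\lambda^nK^{2n}(u-a)\le\eta$ for all $n$.

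On the other hand, $K^{2n}$ is the convolution with a probability density on $\R_+$ with mean $2n$. At least half of its mass lies in $[0,4n]$. Thus
$$
\sup K^{2n}(u-a)\ge\frac1{8n+4}\int_{t_0-1}^{t_0+1}(u(t)-a)\,dt,
$$
which is a contradiction for large $n$. \hfill$\square$
\end{proof}

\begin{lemma}\label{attract}
If $g'(a)g'(b)<1$ and $\{a,b\}$ carries a layer, then there are strictly covered intervals $J\subset(a,b)$, arbitrarily close to $[a,b]$, which carry layers.
\end{lemma}
\begin{proof}
Let $y$ be the layer, $\Lambda=\max\{1,\max_I|g'|\}$ and $Qu=(T^2u)(\cdot+c)$. Then $Qy=y$, and $Q$ is order preserving and $\Lambda^2$-Lipschitz in the supremum norm. All functions below take values in $[a,b]$.

By (\ref{der}), $y\in C^1$ and $y'(\pm\infty)=0$. Also $y'>0$, provided that $y>a$ on $\R$. If instead $\{y=a\}=(-\infty,t_*]$, then $\{T^2y=a\}$ is the same half-line, so $c=0$. But then $y-a\le\Lambda^2K^2(y-a)$, and Gronwall's inequality gives $y\equiv a$. So $y'>0$ on $\R$.

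\emph{Step 1: contraction in the tails.} Choose $\delta>0$ such that $g$ has Lipschitz constants $\Lambda_a$ on $[a,a+2\delta]$ and $\Lambda_b$ on $[b-2\delta,b]$, with $\Lambda_a\Lambda_b<1$. Choose $R_0$ such that $y$ and $Ty$ are within $\delta$ of their limits for $|t|\ge R_0$. Let $|u-y|\le\eta\le\delta/\Lambda$, so that $|Tu-Ty|\le\delta$. For $t\le-R_0$ we have $|T^2u-T^2y|\le\Lambda_a\Lambda_b\eta$. For $t\ge R_0$ we have $|Tu-Ty|\le(\Lambda_b+\Lambda e^{R_0-t})\eta$, and then
$$
|T^2u-T^2y|(t)\le\left[\Lambda_a\Lambda_b+(\Lambda^2+\Lambda\Lambda_a(t-R_0))e^{R_0-t}\right]\eta.
$$
So there are $\vartheta\in(0,1)$ and $R>0$, independent of $u$ and $\eta$, such that
\begin{equation}\label{tail}
|Qu(t)-y(t)|\le\vartheta\eta\quad\mbox{for }|t|\ge R.
\end{equation}

\emph{Step 2: constants.} Put $C=\Lambda^2/\min_{|t|\le R+1}y'(t)$. Choose $R_1\ge R+1$ such that $Cy'(t)\le(1-\vartheta)/2$ for $|t|\ge R_1-1$. Set $B=R_1+|c|+2$ and $\xi=y(1-B)$. Let $y^\sharp$ equal $\max\{y,\xi\}$ on $[-B,\infty)$ and $y$ elsewhere. Let $y^\flat$ equal $\min\{y,\xi\}$ on $(-\infty,B]$ and $y$ elsewhere. Then $T^2y^\flat<T^2y<T^2y^\sharp$ on $(1-B,\infty)$. Hence, for some $\gamma>0$,
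$$
Qy^\sharp\ge y+\gamma,\qquad Qy^\flat\le y-\gamma\qquad\mbox{on }[-R_1,R_1].
$$
Fix $0<\eta<\min\{\delta/\Lambda,1/C,\kappa-a,b-\kappa\}$ so small that $(\Lambda^2+C\max y')\eta\le\gamma$ and
\begin{equation}\label{sign}
g^2(\zeta)<\zeta\ \mbox{ on }(a,a+\eta],\qquad g^2(\zeta)>\zeta\ \mbox{ on }[b-\eta,b).
\end{equation}
For $\beta<b$ close to $b$, (\ref{sign}) gives $g(\beta)<g^{-1}(\beta)$. Any $\alpha$ between these two numbers makes $J=[\alpha,\beta]\subset(a,b)$ strictly covered. Take $J$ so close to $[a,b]$ that
$$
(1+\Lambda)\max\{\alpha-a,b-\beta\}\le(1-\vartheta)\eta/2.
$$
Then $Q_Ju:=(T_J^2u)(\cdot+c)$ satisfies $|Q_Ju-Qu|\le(1-\vartheta)\eta/2$.

\emph{Step 3: barriers.} We claim that
\begin{align}
u\ge y-\eta\ &\Longrightarrow\ Q_Ju\ge y(\cdot-C\eta)-\eta,\label{loss}\\
u\ge y^\sharp-\eta\ &\Longrightarrow\ Q_Ju\ge y(\cdot+C\eta)-\eta.\label{gain}
\end{align}
In both cases $u\ge\max\{y-\eta,a\}$, so (\ref{tail}) gives
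$$
Q_Ju(t)\ge y(t)-\eta+(1-\vartheta)\eta/2,\qquad |t|\ge R.
$$
This proves (\ref{loss}) for $|t|\ge R$. By the choice of $R_1$, it also proves (\ref{gain}) for $|t|\ge R_1$. For $|t|\le R$ we have $Q_Ju\ge y-\Lambda^2\eta-\eta$, and (\ref{loss}) follows from the definition of $C$. For $|t|\le R_1$, the hypothesis of (\ref{gain}) gives $Q_Ju\ge y+\gamma-\Lambda^2\eta-\eta$, and (\ref{gain}) follows from the choice of $\eta$.

In the same way, $u\le y+\eta$ implies $Q_Ju\le y(\cdot+C\eta)+\eta$, and $u\le y^\flat+\eta$ implies $Q_Ju\le y(\cdot-C\eta)+\eta$.

\emph{Step 4: the step function does not spread.} Suppose that $u$ is non-decreasing, $G\ge2B$ and
\begin{equation}\label{sand}
y(\cdot-\sigma-G)-\eta\le u\le y(\cdot-\sigma)+\eta.
\end{equation}
If $u(\sigma+G/2)\ge\xi$, then $u\ge y^\sharp(\cdot-\sigma-G)-\eta$. By Step 3, $Q_Ju$ satisfies (\ref{sand}) with $\sigma-C\eta$ in place of $\sigma$. Otherwise $u\le y^\flat(\cdot-\sigma)+\eta$, and $Q_Ju$ satisfies (\ref{sand}) with $\sigma+C\eta$ in place of $\sigma$. In both cases $G$ is unchanged.

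The step function $H$ of Lemma \ref{step} satisfies (\ref{sand}) for some $\sigma$ and some $G\ge2B$. Hence so does each $h_n$, with the same $G$ and some $\sigma_n$. Since $h_n(0)=\kappa$, the sequence $\sigma_n$ is bounded. Therefore $h(-\infty)\le a+\eta$ and $h(+\infty)\ge b-\eta$.

By Lemma \ref{step}(ii), these limits are fixed points of $(P_J\circ g)^2$. For $\zeta\in[b-\eta,\beta)$, the value $(P_J\circ g)^2(\zeta)$ is either $\beta$ or $g^2(\zeta)$, so it exceeds $\zeta$ by (\ref{sign}). Thus $h(+\infty)=\beta$. Similarly $h(-\infty)=\alpha$, and $h$ is a layer on $J$. \hfill$\square$
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}}: If $J(\tau_0)\ne\{\kappa\}$, then $J(\tau_0)$ is strictly covered and carries a layer, by Lemma \ref{apriori} and Corollary \ref{carry}. So Lemma \ref{persist} gives
$$
J_*\supset J(\tau)\supset g(J(\tau_0))\supset J(\tau_0)\quad\mbox{for all large }\tau.
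$$
As $\tau_0$ is arbitrary, $J(\tau)\to J_*$ and $g(J_*)=J_*$. Together with Corollary \ref{carry}, this proves a).

Every strictly covered interval carrying a layer lies in $J_*$ by Lemma \ref{persist}, and each $J(\tau)\ne\{\kappa\}$ is such an interval. This proves b).

Under the hypothesis of c), a 2-cycle $\{a,b\}$ carrying a layer has $g'(a)g'(b)<1$ by Lemma \ref{repel}. Then $[a,b]\subset J_*$ by Lemma \ref{attract} and b). Now c) follows from a).

For d), apply Lemma \ref{persist} to an interval $J(\tau_0)$ close to $J_*$. The solution stays in $J_*$ because $g(J_*)=J_*$. \hfill$\square$

\medskip

\noindent{\bf Proof of Corollary \ref{cor}}: Global asymptotic stability of $\kappa$ is equivalent to $J(\tau)=\{\kappa\}$. So (i)--(iii) are equivalent by Theorem \ref{main}, and (iv) implies (i). If (iii) holds, every segment of length $\tau$ of the solution in Lemma \ref{persist} takes a value outside $(\alpha,\beta)$. Hence $\kappa$ is not in its $\omega$-limit set. For $g\in C^1$ with $g'<0$, the Poincar\'e-Bendixson theorem of \cite{MPS} states that an $\omega$-limit set of a bounded solution which contains no equilibrium is a non-constant periodic orbit. This gives (iv). \hfill$\square$

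\begin{remark}
If $g$ has $N<\infty$ 2-cycles, all as in part c), then $J_*$ is found in at most $N$ steps. Start with the interval $J$ bounded by the outermost 2-cycle. Compute $Y=[h(-\infty),h(+\infty)]$ as in Lemma \ref{step}, and replace $J$ by $Y\cap g(Y)$. The new interval contains $J_*$, and it is either $\{\kappa\}$ or bounded by a 2-cycle. If it equals $J$, then $J$ carries a layer, and so $J=J_*$.
\end{remark}

\section{Proof of Theorem \ref{counter}}

Estimating the speed of a layer at two different levels gives an explicit test.

\begin{proposition}\label{test}
Assume {\rm\bf(M)} with $I=[A,B]$. Let $p,q\in I$ satisfy $p<g(q)<g(p)<q$ and
\begin{equation}\label{rect}
(q-g(p))(g(q)-p)>(p-A)(B-q).
\end{equation}
Then $J_*\subset[g(q),g(p)]$.
\end{proposition}
\begin{proof}
Write $J_*=[a,b]$. Since $g(J_*)=J_*$, it suffices to prove that $J_*\subset[p,q]$. Suppose that this fails. If $a\ge p$, then $b=g(a)<q$; and if $b\le q$, then $a=g(b)>p$. So $a<p<q<b$.

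By Theorem \ref{main}a), there is a layer $y$ on $[a,b]$. Put $z=Ty$, and define $t_p,t_q,t_p',t_q'$ by $y(t_p)=z(t_p')=p$ and $y(t_q)=z(t_q')=q$. The function $Tz=y(\cdot-c)$ takes the values $p,q$ at $t_p+c$, $t_q+c$.

Since $y\le q$ before $t_q$, we have $z(t_q)\ge g(q)$, and so $z(t)\ge a+(g(q)-a)e^{t_q-t}$ for $t\ge t_q$. Since $z\ge p$ before $t_p'$, we similarly have $Tz(t)\le b-(b-g(p))e^{t_p'-t}$ for $t\ge t_p'$. Therefore
$$
t_p'-t_q\ge\ln\frac{g(q)-a}{p-a},\qquad t_q+c-t_p'\ge\ln\frac{b-g(p)}{b-q}.
$$
Next, $y\ge p$ after $t_p$, so $z(t)\le g(p)+(b-g(p))e^{t_p-t}$ for $t\ge t_p$. Also $z\le q$ after $t_q'$, so $Tz(t)\ge g(q)-(g(q)-a)e^{t_q'-t}$ for $t\ge t_q'$. Therefore
$$
t_q'-t_p\le\ln\frac{b-g(p)}{q-g(p)},\qquad t_p+c-t_q'\le\ln\frac{g(q)-a}{g(q)-p}.
$$
Adding the inequalities in each pair, we obtain
$$
\frac{(g(q)-a)(b-g(p))}{(p-a)(b-q)}\le e^c\le\frac{(g(q)-a)(b-g(p))}{(q-g(p))(g(q)-p)}.
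$$
As $(p-a)(b-q)\le(p-A)(B-q)$, this contradicts (\ref{rect}). \hfill$\square$
\end{proof}

\noindent{\bf Proof of Theorem \ref{counter}}: Take any smooth $g$ satisfying {\bf(U)} with $\theta=1$ and
$$
g(1)=12,\quad g(4)=8,\quad g(7)=7,\quad g(10)=6,\qquad
g(x)=\begin{cases}(25-x)/2,&2\le x\le3,\\ (17-x)/2,&11\le x\le12.\end{cases}
$$
Such functions exist because the prescribed values are strictly decreasing for $x\ge1$. We have $g^2(\theta)=5/2$, so {\bf(L)} holds and $I=[5/2,12]$. The points $3$ and $11$ form a 2-cycle with multiplier $1/4$. It is the outermost one, since $g^2(x)=3-(3-x)/4>x$ on $[5/2,3)$.

With $p=4$ and $q=10$, inequality (\ref{rect}) reads $4>3$. Hence $J_*\subset[6,8]$, whatever the decreasing graph of $g$ is inside $(4,10)$. Choosing $g'(7)=-2$ gives a). For b), let $g$ be affine on $[4,10]$, with slope $-1/3$. Then $g(J_*)=J_*$ forces $J_*=\{7\}$. \hfill$\square$

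\begin{remark}
All the inequalities just used are strict, so both phenomena survive $C^1$-small perturbations of $g$ within the class {\rm\bf(U)}. This is the substance of the example. Lemma \ref{apriori} alone gives $M(\tau)<g^2(M(\tau))$ when $J(\tau)\ne\{\kappa\}$. That already excludes an outermost cycle which repels from the inside, but such a cycle is non-generic.
\end{remark}

\section{Proof of Theorem \ref{beyond}}

Here we use entire solutions which vary slowly on the scale of the delay. Monotonicity of $g$ is not assumed.

\begin{lemma}\label{slow}
Let $g\in C^2(I,I)$ have an interior fixed point $\kappa$ with $g'(\kappa)<-1$. Every sequence of delays tending to $\infty$ has a subsequence $\tau_n$ for which there is a closed interval $E\subset I$ with the following properties: $\kappa\in{\rm int}\,E$, $g(E)\subset E$, and each point of ${\rm int}\,E$ lies in $J(\tau_n)$ for all large $n$.
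\end{lemma}
\begin{proof}
We may assume that $\kappa=0$. Put $k=-g'(0)$ and $\varepsilon=1/\tau$. After rescaling time by $\tau$, equation (\ref{fix}) becomes
$$
x(t)=(Fx)(t):=\int_0^\infty e^{-s}g(x(t-1-\varepsilon s))\,ds.
$$
For small $\varepsilon$, the equation $1+\varepsilon\lambda+ke^{-\lambda}=0$ has a root $\lambda=\lambda(\varepsilon)$ tending to $\ln k+i\pi$. The function $\psi(t)=\Re e^{\lambda t}$ is fixed by the linearization of $F$. Put $\nu=\Re\lambda$ and fix $k_1\in(k,k^2)$. For all small $\varepsilon$ we have $k_1e^{-2\nu}<1$ and $|\lambda|\le L$, with a constant $L\ge1$.

On a neighbourhood $U$ of $0$, we have $|g(u)+ku|\le Au^2$, $|g'(u)+k|\le A|u|$ and $|g'(u)|\le k_1$, for some $A>0$. Set $C=2A(L+1)/(k_1-k)$. Choose $t_0$, independent of small $\varepsilon$, such that $Ce^{\nu t_0}\le1$ and $[-2e^{\nu t_0},2e^{\nu t_0}]\subset U$. Let $X$ consist of the Lipschitz functions $x=\psi+v$ on $(-\infty,t_0]$ with $|v|,|v'|\le Ce^{2\nu t}$ almost everywhere. It is complete in the metric given by the norm $\sup|v(t)|e^{-2\nu t}$.

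For $x\in X$ we have $|x|\le2e^{\nu t}$ and $|x'|\le(L+1)e^{\nu t}$. Hence
$$
|Fx-\psi|,\ |(Fx-\psi)'|\le\big(kC+2A(L+1)\big)e^{2\nu(t-1)}=k_1Ce^{2\nu(t-1)}\le Ce^{2\nu t}.
$$
So $F$ maps $X$ into itself, and it is a contraction with constant $k_1e^{-2\nu}$. Its fixed point extends by steps to an entire solution $x_\varepsilon$ with values in $I$. Since
$$
|x_\varepsilon'(t)|\le\max_I|g'|\,\sup_{s\le t-1}|x_\varepsilon'(s)|,
$$
these solutions are Lipschitz on each half-line $(-\infty,t]$, uniformly in $\varepsilon$.

A subsequence converges locally uniformly to a continuous function $x_0$. It satisfies $x_0(t)=g(x_0(t-1))$ on $\R$, and $|x_0(t)-k^t\cos\pi t|\le Ck^{2t}$ for $t\le t_0$. Thus $x_0$ takes both signs, and we can let $E$ be the closure of its range. \hfill$\square$
\end{proof}

\noindent{\bf Proof of Theorem \ref{beyond}}: Since $J(\tau)\subset I=[g^2(\theta),g(\theta)]$, it suffices to show that every interval $E$ given by Lemma \ref{slow} equals $I$. This is clear if $\theta\in E$, because $g(E)\subset E$.

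Otherwise, $p=\min E$ lies in $(\theta,\kappa)$. We use the classical minimum principle for maps with negative Schwarzian. The function $G=g^2$ satisfies $G'>0$ and $SG<0$ on $(\theta,\kappa]$. Also $G(\theta)\le\theta$, $G(p)\ge p$ and $G(\kappa)=\kappa$. By the mean value theorem, there are $\theta<\xi_1<p<\xi_2<\kappa$ with $G'(\xi_1)\ge1\ge G'(\xi_2)$. Since $G'(\kappa)>1$, the function $G'$ attains its minimum over $[\xi_1,\kappa]$ at an interior point. There $G''=0$ and $G'''\ge0$, so $SG\ge0$, a contradiction. \hfill$\square$

\medskip

Two questions are left open. We do not know whether part c) of Theorem \ref{main} holds for 2-cycles with multiplier $1$; for such maps, $J_*$ is described by parts a) and b). We also have no description of $J_*$ for unimodal maps which satisfy neither {\bf(L)} nor {\bf(S)}.

\end{document}
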